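\documentclass{amsart}

\usepackage[a4paper,hmargin=3.5cm,vmargin=4cm]{geometry}
\usepackage{amsfonts,amssymb}

\newcommand{\rrn}{\mathbb{R}^{n+1}}
\newcommand{\Om}{\Omega}
\newcommand{\Sg}{\Sigma}
\newcommand{\escpr}[1]{\langle #1\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\divv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The isoperimetric inequality for the density $\exp(c|x|^2)$]
{A direct proof of the isoperimetric inequality for the density $\exp(c|x|^2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Manifolds with density, isoperimetric problem, change of variables, divergence theorem}
\subjclass[2020]{49Q20}

\begin{abstract}
We give a short proof that centered balls are the only isoperimetric regions in Euclidean space with density $\exp(c|x|^2)$, $c>0$. The squared perimeter of a set is at least the sum of two squares: that of the Euclidean perimeter of its image under a radial map, and that of the flux of a radial vector field. For fixed volume, both terms are smallest for the centered ball. No symmetrization and no existence or regularity theory for minimizers is needed.
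\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A \emph{density} on $\rrn$ is a positive function $f$ by which both volume and boundary area are weighted. The \emph{isoperimetric problem} asks how small the boundary of a set can be once its volume is prescribed, and which sets are optimal. Here the \emph{volume} and the \emph{perimeter} of a measurable set $\Om$ are
\[
\vol(\Om)=\int_\Om f\,dv,\qquad P(\Om)=\int_{\Sg}f\,da,
\]
where $v$ is Lebesgue measure, $a$ is $n$-dimensional Hausdorff measure, and $\Sg=\partial^*\Om$ is the reduced boundary, which is the usual boundary when $\Om$ is smooth. We put $P(\Om)=+\infty$ if $\Om$ is not of locally finite perimeter. A set of least perimeter for its volume is called an \emph{isoperimetric region}, or a \emph{minimizer}.

For the density $f(x)=\exp(c|x|^2)$, $c>0$, C.~Borell \cite{borell} showed in 1986 that balls centered at the origin are minimizers. C.~Rosales, A.~Ca\~nete, V.~Bayle and F.~Morgan \cite[Theorem 5.2]{rcbm} proved that these balls are the only minimizers. Their argument joins an existence theorem, regularity theory, the symmetrizations of Steiner and Hsiang, and a study of equality in Steiner symmetrization. An independent proof by F.~Brock, A.~Mercaldo and M.~R.~Posteraro \cite{bmp} avoids regularity theory, by means of a sequence of Steiner symmetrizations and a polyhedral approximation for the equality case. Later G.~R.~Chambers \cite{chambers} solved the problem for all smooth radial log-convex densities, by analyzing the generating curve of a symmetrized minimizer. Recently, J.~Bai and C.~Xia \cite{bx1} and F.~Johne and L.~Silini \cite{js} obtained Alexandrov theorems for $\exp(c|x|^2)$, and Bai and Xia \cite{bx2} classified the closed stable hypersurfaces for $n\geq 2$. To pass from such classifications to the isoperimetric inequality one again needs existence and regularity of minimizers.

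In this note we prove the theorem of \cite{rcbm}, uniqueness included, by comparing an arbitrary set directly with the ball (Theorem~\ref{th:main}). In Section~\ref{sec:radial} we write down a radial diffeomorphism $\Phi$ and a radial vector field $X$ for which Pythagoras' theorem holds on every hypersurface: the square of the weighted area element is the square of the Euclidean area element of the image under $\Phi$, plus the square of the flux element of $fX$. In Section~\ref{sec:main} we integrate this identity and get
\begin{equation}
\label{eq:idea}
P(\Om)^2\geq a\big(\partial^*\Phi(\Om)\big)^2+\Big(\int_\Om\divv(fX)\,dv\Big)^2,
\end{equation}
with equality for centered balls. The Jacobian of $\Phi$ and the divergence of $fX$ are both $f$ times an increasing function of $|x|$. From this and the classical isoperimetric inequality, the centered ball minimizes each term on the right.

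Uniqueness takes no extra work, since the monotonicity is strict. In particular, we do not use the equality case of the classical inequality. That inequality, which is the small-volume limit of the theorem and follows from the Brunn--Minkowski inequality, is the only isoperimetric result we assume. The proof also gives an explicit lower bound for the perimeter deficit (Corollary~\ref{cor:deficit}).

Several of the ingredients have appeared before. A.~V.~Kolesnikov \cite[Section 3]{kol} combined the divergence theorem for a radial field with the rearrangement principle \eqref{eq:bathtub} below. He also proposed that inequalities for log-convex densities should consist of a Euclidean term and a term governing large volumes, and proved non-sharp ones of this form. The divergence argument alone shows that large balls are minimizers; see Kolesnikov and R.~I.~Zhdanov \cite[Section 6]{kz}, and S.~Howe \cite{howe} for generalizations. Comparison with a model space through a radial map was used by H.~Bray and F.~Morgan \cite{bm}, and Q.~Maurmann and F.~Morgan \cite{mm} treated the planar case by comparison arguments. The closest work in method is that of H.~Li and B.~Xu \cite{lx}, who prove weighted inequalities in hyperbolic space by projecting onto $\rrn$ and writing weighted area in terms of the area element and support function of the image. What is new here, as far as we know, is the pair $(\Phi,X)$ and the monotonicity in Lemma~\ref{lem:field}, which make these ideas sharp for every volume and dimension.

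\section{A radial map and a radial vector field}
\label{sec:radial}

This section uses only calculus. Let $n\geq 1$, $c>0$, $r=|x|$ and $f=e^{cr^2}$. We identify radial functions with functions of $r$, and primes denote derivatives in $r$. Define
\[
\alpha(r)=n\int_0^1 s^{n-1}e^{-cr^2(1-s^2)}\,ds,\qquad
\beta(r)=n\int_0^1 s^{n+1}e^{-cr^2(1-s^2)}\,ds.
\]
These functions are smooth on $\rrn$, strictly decreasing in $r$, and take values in $(0,1]$. They satisfy
\begin{equation}
\label{eq:identities}
(r^nf\alpha)'=n\,r^{n-1}f,\qquad n\,(1-\alpha)=2cr^2\beta.
\end{equation}
For the first identity, substitute $t=rs$ to get $r^nf\alpha=n\int_0^r t^{n-1}e^{ct^2}\,dt$. For the second, integrate the $s$-derivative of $s^ne^{-cr^2(1-s^2)}$ over $[0,1]$.

Now put $\lambda=(f\alpha)^{1/n}$ and
\begin{equation}
\label{eq:def}
\Phi(x)=\lambda\,x,\qquad
X(x)=\sqrt{1-\alpha^2}\;\frac{x}{r}=\sqrt{\frac{2c\,\beta\,(1+\alpha)}{n}}\;x.
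\end{equation}
The two expressions for $X$ agree by \eqref{eq:identities}. They show that $|X|<1$ and that $X$ is smooth on $\rrn$.

\begin{lemma}
\label{lem:map}
The function $\lambda$ is strictly increasing in $r$, with $\lambda(0)=1$. The map $\Phi$ is a diffeomorphism of $\rrn$ with Jacobian $J=\lambda f$, and for every unit vector $\nu$
\begin{equation}
\label{eq:pythagoras}
J\,\big|(d\Phi)^{-T}\nu\big|=f\,\sqrt{1-\escpr{X,\nu}^2}.
\end{equation}
\end{lemma}

\begin{proof}
The first claim is clear from $\lambda^n=n\int_0^1s^{n-1}e^{cr^2s^2}\,ds$, and it implies that $\Phi$ is bijective. At the origin $d\Phi$ is the identity and $X=0$. Elsewhere, \eqref{eq:identities} gives $\lambda^{n-1}(r\lambda)'=f$, so $d\Phi$ is multiplication by $f\lambda^{1-n}$ in the radial direction and by $\lambda$ on its orthogonal complement. Hence $J=\lambda f>0$ and $\Phi$ is a diffeomorphism. Moreover, $J\,(d\Phi)^{-T}$ is multiplication by $\lambda^n=f\alpha$ in the radial direction and by $f$ on its complement. With $t=\escpr{x/r,\nu}$, the square of the left side of \eqref{eq:pythagoras} is therefore
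\[
f^2\alpha^2t^2+f^2(1-t^2)=f^2\,\big(1-\escpr{X,\nu}^2\big).\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:field}
We have $\divv(fX)=hf$, where $h$ is radial, positive and strictly increasing in $r$.
\end{lemma}

\begin{proof}
Let $p=r^nf$. For $r>0$ we have $p'=(n/r+2cr)\,p$ and, by \eqref{eq:identities}, $(p\alpha)'=np/r$. Computing the divergence in polar coordinates, we get
\[
h=\frac1p\,\Big(\sqrt{p^2-(p\alpha)^2}\,\Big)'
=\frac{2cr+n(1-\alpha)/r}{\sqrt{1-\alpha^2}}>0.
\]
Substituting $1-\alpha=2cr^2\beta/n$ in the numerator and the denominator gives
\[
h^2=\frac{2cn}{1+\alpha}\,\Big(\beta+2+\frac1\beta\Big).
\]
Both factors are strictly increasing in $r$, because $\alpha$ and $\beta$ are strictly decreasing with values in $(0,1]$.
\end{proof}

\begin{remark}
The formulae \eqref{eq:def} arise as follows. We ask that $\Phi$ turn weighted area into Euclidean area on cones with vertex at the origin. This is the equation $\lambda^{n-1}(r\lambda)'=f$. On centered spheres $\Phi$ then accounts for only the fraction $\alpha$ of the weighted area, and \eqref{eq:pythagoras} dictates the field $X$ that supplies the rest.
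\end{remark}

\section{Minimizers for the density $\exp(c|x|^2)$}
\label{sec:main}

We first recall three textbook facts, stated so as to cover competitors that are neither smooth nor bounded. Let $n\geq 1$, and let $E\subset\rrn$ have locally finite perimeter and outer unit normal $\nu$.
\begin{itemize}
\item[(i)] \emph{Divergence theorem} \cite[Chapter 15]{maggi}. For every smooth vector field $Y$ with compact support, $\int_E\divv Y\,dv=\int_{\partial^*E}\escpr{Y,\nu}\,da$.
\item[(ii)] \emph{Change of variables} \cite[Proposition 17.1]{maggi}. If $\Phi$ is a diffeomorphism of $\rrn$ with Jacobian $J$, then $\Phi(E)$ has locally finite perimeter and $a(\partial^*\Phi(E))=\int_{\partial^*E}J\,|(d\Phi)^{-T}\nu|\,da$.
\item[(iii)] \emph{Classical isoperimetric inequality} \cite[Theorem 3.46]{afp}, \cite[Theorem 14.1]{maggi}. If $a(\partial^*E)<+\infty$ and $v(\rrn\setminus E)=+\infty$, then $v(E)<+\infty$, and $a(\partial^*E)$ is at least the boundary area of a ball of Euclidean volume $v(E)$.
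\end{itemize}

We are ready to prove the theorem.

\begin{theorem}
\label{th:main}
Consider $\rrn$, $n\geq 0$, with the density $f(x)=\exp(c|x|^2)$, $c>0$. Let $\Om$ be a measurable set with $0<\vol(\Om)<+\infty$, and let $B$ be the ball centered at the origin with $\vol(B)=\vol(\Om)$. Then $P(\Om)\geq P(B)$, with equality if and only if $\Om=B$ up to a set of measure zero.
\end{theorem}

\begin{proof}
Sets of measure zero do not affect $P$. So we assume that $P(\Om)<+\infty$ and that the symmetric difference $\Om\triangle B$ has positive measure, and we show that $P(\Om)>P(B)$. Let $R$ be the radius of $B$. The sets $\Om\setminus B$ and $B\setminus\Om$ have the same volume. Hence, for every strictly increasing function $g\geq 0$ of $r$,
\begin{equation}
\label{eq:bathtub}
\int_\Om gf\,dv-\int_B gf\,dv=\int_{\Om\triangle B}|g-g(R)|\,f\,dv>0.
\end{equation}

Suppose that $n\geq 1$. Let $\nu$ be the outer unit normal on $\Sg=\partial^*\Om$, and define
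\[
A(\Om)=\int_\Sg\sqrt{1-\escpr{X,\nu}^2}\;f\,da,\qquad
F(\Om)=\int_\Sg\escpr{X,\nu}\,f\,da.
\]
The vector $(A(\Om),F(\Om))$ is the integral of unit vectors of $\mathbb{R}^2$ against a measure of total mass $P(\Om)$. For the ball these unit vectors are all the same. Thus
\begin{equation}
\label{eq:triangle}
P(\Om)^2\geq A(\Om)^2+F(\Om)^2,\qquad P(B)^2=A(B)^2+F(B)^2.
\end{equation}
As $A(B)$ and $F(B)$ are positive, it is enough to prove that $A(\Om)>A(B)$ and $F(\Om)>F(B)$.

By \eqref{eq:pythagoras} and (ii), $A(\Om)$ and $A(B)$ are the Euclidean perimeters of $\Phi(\Om)$ and of the ball $\Phi(B)$. By Lemma~\ref{lem:map} and \eqref{eq:bathtub},
\[
v(\Phi(\Om))=\int_\Om\lambda f\,dv>\int_B\lambda f\,dv=v(\Phi(B)).
\]
Since $\lambda\geq 1$, the complement of $\Phi(\Om)$ has Euclidean volume at least $\vol(\rrn\setminus\Om)=+\infty$. So (iii) gives $A(\Om)>A(B)$.

By the divergence theorem, Lemma~\ref{lem:field} and \eqref{eq:bathtub},
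\begin{equation}
\label{eq:flux}
F(\Om)=\int_\Om hf\,dv>\int_B hf\,dv=F(B).
\end{equation}
To justify the first equality for unbounded $\Om$, apply (i) to $\eta_kfX$, where the $\eta_k\geq 0$ are smooth, compactly supported, increase to $1$, and satisfy $|\nabla\eta_k|\leq 1/k$. As $|X|<1$, the term containing $\nabla\eta_k$ is at most $\vol(\Om)/k$ in absolute value. The boundary term tends to $F(\Om)$ by dominated convergence, and $\int_\Om\eta_khf\,dv$ tends to $\int_\Om hf\,dv$ by monotone convergence. This completes the proof for $n\geq 1$.

If $n=0$, then $\Om$ is, up to measure zero, a finite union of bounded intervals with disjoint closures, and $\Sg$ is the set of their endpoints. The function $\operatorname{sgn}(x)\,(f-1)$ has derivative $2c|x|f$. Hence, by \eqref{eq:bathtub},
\[
P(\Om)\geq 2+\sum_{\Sg}(f-1)\geq 2+\int_\Om 2c|x|f\,dv
>2+\int_B 2c|x|f\,dv=P(B).\qedhere
\]
\end{proof}

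\begin{remark}
In \cite{rcbm} the perimeter is written as $\int_{\partial\Om}f\,da$, with the topological boundary. If this integral is finite, then $\Om$ has locally finite perimeter \cite[4.5.11]{federer} and $\partial^*\Om\subset\partial\Om$, so the integral is at least $P(\Om)$. The inequality and the uniqueness of minimizers therefore hold for that definition too.
\end{remark}

We close with an estimate of the deficit that can be read off from the proof. Sharp stability inequalities for radial log-convex densities were obtained earlier by N.~Fusco and D.~A.~La Manna \cite{fl}.

\begin{corollary}
\label{cor:deficit}
Let $n\geq 1$, let $\Om$ and $B$ be as in Theorem~\ref{th:main}, and let $R$ be the radius of $B$. Then
\[
P(\Om)-P(B)\geq\sqrt{1-\alpha(R)^2}\,\int_{\Om\triangle B}|h-h(R)|\,f\,dv.
\]
\end{corollary}

\begin{proof}
We may assume that $P(\Om)<+\infty$. By \eqref{eq:triangle} and the Cauchy--Schwarz inequality,
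\[
P(\Om)\geq\alpha(R)\,A(\Om)+\sqrt{1-\alpha(R)^2}\;F(\Om),
\]
with equality for $B$. Subtract the identity for $B$, use $A(\Om)\geq A(B)$, and compute $F(\Om)-F(B)$ from \eqref{eq:flux} and \eqref{eq:bathtub}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{afp} L.~Ambrosio, N.~Fusco and D.~Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{bx1} J.~Bai and C.~Xia, \emph{An Alexandrov-type theorem in warped product manifolds with radial density}, arXiv:2608.08548.

\bibitem{bx2} J.~Bai and C.~Xia, \emph{Stable constant weighted mean curvature hypersurfaces in anti-Gaussian space}, arXiv:2608.22225.

\bibitem{borell} C.~Borell, \emph{The Ornstein--Uhlenbeck velocity process in backward time and isoperimetry}, preprint 1986-03, Chalmers University of Technology.

\bibitem{bm} H.~Bray and F.~Morgan, \emph{An isoperimetric comparison theorem for Schwarzschild space and other manifolds}, Proc. Amer. Math. Soc. \textbf{130} (2002), 1467--1472.

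\bibitem{bmp} F.~Brock, A.~Mercaldo and M.~R.~Posteraro, \emph{On isoperimetric inequalities with respect to infinite measures}, arXiv:1108.0863.

\bibitem{chambers} G.~R.~Chambers, \emph{Proof of the log-convex density conjecture}, J. Eur. Math. Soc. \textbf{21} (2019), 2301--2332.

\bibitem{federer} H.~Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem{fl} N.~Fusco and D.~A.~La Manna, \emph{Some weighted isoperimetric inequalities in quantitative form}, arXiv:2207.06250.

\bibitem{howe} S.~Howe, \emph{The log-convex density conjecture and vertical surface area in warped products}, arXiv:1107.4402.

\bibitem{js} F.~Johne and L.~Silini, \emph{Alexandrov theorem for constant weighted mean curvature surfaces}, arXiv:2608.05119.

\bibitem{kol} A.~V.~Kolesnikov, \emph{On isoperimetric inequalities for log-convex measures}, arXiv:0805.1584.

\bibitem{kz} A.~V.~Kolesnikov and R.~I.~Zhdanov, \emph{On isoperimetric sets of radially symmetric measures}, Contemp. Math. \textbf{545}, Amer. Math. Soc., 2011, 123--154.

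\bibitem{lx} H.~Li and B.~Xu, \emph{A class of weighted isoperimetric inequalities in hyperbolic space}, arXiv:2210.12632.

\bibitem{maggi} F.~Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.

\bibitem{mm} Q.~Maurmann and F.~Morgan, \emph{Isoperimetric comparison theorems for manifolds with density}, Calc. Var. Partial Differential Equations \textbf{36} (2009), 1--5.

\bibitem{rcbm} C.~Rosales, A.~Ca\~nete, V.~Bayle and F.~Morgan, \emph{On the isoperimetric problem in Euclidean space with density}, Calc. Var. Partial Differential Equations \textbf{31} (2008), 27--46.

\end{thebibliography}

\end{document}
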